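\documentclass[conference,10pt]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{braket}
\usepackage{cite}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\defeq}{\stackrel{\Delta}{=}}
\newcommand{\bq}{\beta_{\mathsf{q}}}
\newcommand{\bc}{\beta_{\mathsf{c}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mb}[1]{\mathbf{#1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An Elementary Proof of the Storage-Bandwidth Tradeoff with Entanglement-Assisted Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a short, self-contained proof of the storage--bandwidth tradeoff for distributed storage with entangled helpers. In this model, $n$ nodes hold $\alpha$ dits each, any $k$ of them must determine a file of $B$ dits, and a lost node is replaced by measuring $\bq$ qudits from each of $d$ helpers. Hu, Nomeir, Aytekin and Ulukus announced that the optimal tradeoff is $\sum_{i=0}^{k-1}\min\{2(d-i)\bq,d\bq,\alpha\}\geq B$. We prove both directions by linear algebra, without information flow graphs, network coding theorems or entropy. The converse follows from the Cauchy--Schwarz inequality, and shows that the probability of retrieval decays exponentially beyond the bound. For achievability, we keep a lower bound on the rank of every set of at most $k$ nodes, and observe that a repair violating it can be improved by changing one input of one helper. The resulting code has zero error for an unlimited number of repairs, all of which use the same entangled state and the same measurement.
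\end{abstract}

\section{Introduction}
A distributed storage system protects a file by spreading it over $n$ nodes, any $k$ of which suffice to read it. Nodes fail over time, and each is replaced by a newcomer that builds its content with the help of $d$ survivors. Dimakis \emph{et al.}~\cite{Dimakis} found the optimal tradeoff between the size of a node and the traffic of a repair. Their proof bounds the minimum cuts of all graphs that can arise from a sequence of repairs, and then applies the multicast theorem of network coding. Sustaining unlimited repairs over a fixed alphabet takes a further argument, such as the path-weaving technique of Wu~\cite{Wu} or the gammoid framework of \cite{GaoShum,Access}.

Entanglement among transmitters can lower the cost of delivering linear combinations of their data to a receiver \cite{NSum}. Hu \emph{et al.}~\cite{Hu} brought this resource to the repair problem and stated the resulting tradeoff. They explain it through cuts in an information flow graph, superdense coding and the Holevo bound, and defer both directions of the proof to a longer manuscript. In \cite{HuExact}, they construct exact-repair codes for the point $\alpha=d\bq=B/k$ when $d\geq 2k-2$. We have not had access to the longer manuscript and know of no other complete proof. Our comparisons are therefore with the route indicated in \cite{Hu} and with the proofs of the classical result.

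In this paper, we prove the whole tradeoff from first principles. The key step is a short extremal argument. Among all contents that the helpers can deliver, the newcomer is given one that maximizes a sum of ranks, and we show that this choice always keeps the system repairable. This single step takes the place of the minimum-cut computation, the network coding theorem and the passage to unlimited repairs. It also leaves the newcomer's operation fixed, so the quantum part of the scheme is one explicit state and one measurement. The classical tradeoff is not used. Its achievability is in fact a by-product.

Several ingredients have earlier sources. The closest is the work of Hollmann and Poh~\cite{HollmannPoh}, who maintain prescribed dimensions for the spans of sets of nodes in classical codes with $k=d=n-1$. We use such a condition, in the form of inequalities, for all $(n,k,d)$. Raising ranks by local changes, and doing so for several matrices at once over a large field, are ideas from matrix completion \cite{Geelen,HKM}. Our measurement is the standard syndrome measurement of a Calderbank--Shor--Steane (CSS) code \cite{CS,Steane} built from Reed--Solomon codes. It is an instance of the $N$-sum box \cite{NSum}, and CSS syndromes are also used for repair in \cite{HuExact}. The converse applies the failure pattern of \cite{Dimakis}, and bounds probabilities in place of entropies in the manner of Nayak and Salzman~\cite{NS}. Everything needed from these works is proved below.

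\textit{Notation:}
We write $[m]=\{1,\ldots,m\}$ and $y_{[m]}=(y_1,\ldots,y_m)$. The matrix $[\mb{A};\mb{A}']$ is $\mb{A}$ stacked on top of $\mb{A}'$. For Hermitian operators, $\rho\preceq\tau$ means that $\tau-\rho$ is positive semidefinite.

\section{Problem Statement \& Classical Results}
\subsection{System Model}
We use the model of \cite{Hu}. Fix a prime power $q$, integers $1\leq k\leq d\leq n-1$, and positive integers $\alpha,\bq,B$. A dit is an element of $\F_q$, and a qudit is a quantum system with orthonormal basis $\{\ket{e}:e\in\F_q\}$. A file $\mb{w}\in\F_q^B$ is encoded into $n$ nodes of at most $\alpha$ dits each. When a node fails, an arbitrary set of $d$ other nodes act as helpers, and the repair proceeds in three steps.
\begin{enumerate}[label=\alph*)]
\item \textbf{(Sharing)} The helpers receive $\bq$ qudits each of a fresh joint state $\rho^{\rm ini}$, which is independent of the data.
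\item \textbf{(Encoding)} Each helper acts on its qudits by a completely positive trace-preserving map chosen according to its stored content, and sends them noiselessly to the newcomer.
\item \textbf{(Measurement)} The newcomer applies a positive-operator-valued measure (POVM) with at most $q^\alpha$ outcomes, stores the outcome, and takes the label of the failed node. The other nodes keep their contents.
\end{enumerate}
Repair is functional, i.e., the new content may differ from the lost one. As is usual for functional repair, the repair and decoding rules may depend on the list of failed nodes and helper sets so far. Such a scheme is an $(n,k,d,\alpha,\bq,B)$ \emph{code} if, after every finite sequence of repairs, the contents of any $k$ nodes determine the file. The \emph{tradeoff region} is the closure of the set of pairs $(\alpha/B,\bq/B)$ attained by codes.

\subsection{Classical Results}
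If each helper instead sends $\bc$ dits, the tradeoff is \cite{Dimakis,Wu}
\begin{align}
\sum_{i=0}^{k-1}\min\{(d-i)\bc,\alpha\}\geq B. \label{eq:classical}
\end{align}
We quote \eqref{eq:classical} for comparison only.

\section{Main Results}
For $0\leq i\leq k-1$, let
\begin{align}
c_i\defeq\min\{2(d-i)\bq,\,d\bq,\,\alpha\},
\end{align}
and put
\begin{align}
C\defeq\sum_{i=0}^{k-1}c_i,\qquad K\defeq\sum_{s=0}^{k-1}\binom{n-1}{s}.
\end{align}

\begin{theorem}\label{thm:main}
The following hold for all parameters $(n,k,d,\alpha,\bq,B)$.
\begin{itemize}
\item \textbf{(Converse)} In any scheme, there is a sequence of $k$ repairs after which some $k$ nodes recover a uniformly random file with probability at most $q^{C-B}$. In particular, every code satisfies $B\leq C$.
\item \textbf{(Achievability)} If $B\leq C$, a code exists for every prime power $q>\max\{K,n\alpha,d\bq\}$.
\end{itemize}
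\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. It gives the tradeoff of \cite[Theorem~1]{Hu} for every qudit dimension.

\begin{corollary}\label{cor:region}
For every prime power $q$, the tradeoff region consists of the real pairs $(\bar\alpha,\bar\beta)$ with
\begin{align}
\sum_{i=0}^{k-1}\min\{2(d-i)\bar\beta,\,d\bar\beta,\,\bar\alpha\}\geq 1. \label{eq:region}
\end{align}
\end{corollary}

\begin{proof}
Condition \eqref{eq:region} is closed, so it is necessary by the converse. A rational solution can be written as $(\alpha/B,\bq/B)$ with positive integers satisfying $B\leq C$. For large $L$, Theorem~\ref{thm:main} gives a code over $\F_{q^L}$, which is an $(n,k,d,L\alpha,L\bq,LB)$ code in $q$-ary dits and qudits. Every real solution is a limit from above of rational solutions.
\end{proof}

\begin{remark}
A large alphabet, or equivalently a grouping of symbols, cannot be avoided. The parameters $(4,2,3,1,1,2)$ satisfy $B=C$, but for $q=2$ they would require four binary words of length $4$ at pairwise distance at least $3$, which do not exist.
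\end{remark}

\begin{remark}
The condition $B\leq C$ is \eqref{eq:classical} with $\bc=2\bq$ and with $\alpha$ replaced by $\min\{\alpha,d\bq\}$. This does not by itself give a code. A classical newcomer may apply any matrix to its $2d\bq$ incoming dits, whereas a syndrome measurement is subject to a self-orthogonality constraint \cite{NSum}. We therefore fix one realizable matrix in advance, and show that the helpers' freedom to choose their inputs is enough.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Converse}
We need one standard inequality. Let $\rho$ be a state of two systems, let $\sigma$ be its reduced state on the first, and let $D$ be the dimension of the second. Then
\begin{align}
\rho\preceq D\,\sigma\otimes I. \label{eq:dom}
\end{align}
By linearity, it is enough to check this for a pure state $\sum_{j=1}^{D}\ket{\phi_j}\otimes\ket{j}$, for which $\sigma=\sum_j\ket{\phi_j}\!\bra{\phi_j}$. There, the Cauchy--Schwarz inequality gives $\rho\preceq D\sum_j\ket{\phi_j}\!\bra{\phi_j}\otimes\ket{j}\!\bra{j}\preceq D\,\sigma\otimes I$.

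For $i=0,\ldots,k-1$ in turn, let node $i+1$ fail, let its helpers be $[d+1]\setminus\{i+1\}$, and denote its new content by $y_{i+1}$. Consider this repair, conditioned on the initial contents of all nodes and on $y_{[i]}$. Let $\rho$ be the received state, $\{E_y\}$ the POVM, and $\sigma$ the reduced state of the qudits sent by nodes $1,\ldots,i$. The other $d-i$ helpers act by trace-preserving maps on a system of dimension $D=q^{(d-i)\bq}$, so they do not affect $\sigma$. Thus, $\sigma$ depends only on $y_{[i]}$.

By \eqref{eq:dom} and $\rho\preceq I$, the probability $\tr(E_y\rho)$ of the outcome $y$ is at most each of
\begin{align}
D\tr\big(E_y(\sigma\otimes I)\big),\qquad \tr E_y,\qquad 1.
\end{align}
Let $\mu_i(y\,|\,y_{[i]})$ be the least of these three numbers. It does not depend on the file or on the initial contents. Summed over $y$, the three numbers give $D^2$, $q^{d\bq}$ and at most $q^{\alpha}$, respectively. Hence,
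\begin{align}
\sum_y\mu_i(y\,|\,y_{[i]})\leq q^{c_i}. \label{eq:mass}
\end{align}
A decoder $\hat{\mb{w}}$ that reads nodes $1,\ldots,k$ is therefore correct with probability
\begin{align}
&q^{-B}\sum_{y_{[k]}}\Pr\big(y_{[k]}\,\big|\,\mb{w}=\hat{\mb{w}}(y_{[k]})\big)\notag\\
&\qquad\leq q^{-B}\sum_{y_{[k]}}\prod_{i=0}^{k-1}\mu_i(y_{i+1}\,|\,y_{[i]})\leq q^{C-B},
\end{align}
where we apply \eqref{eq:mass} to $y_k,\ldots,y_1$ in this order. A randomized decoder is a mixture of deterministic ones and obeys the same bound. \hfill$\square$

\subsection{Achievability: A Fixed Linear Channel}
Let $N\defeq d\bq$ and $a\defeq\min\{\alpha,N\}$, so that $c_i=\min\{2(d-i)\bq,a\}$. The following lemma contains all the quantum mechanics in the scheme.

\begin{lemma}\label{lem:channel}
If $q>N$, there is a matrix $\mb{M}\in\F_q^{a\times 2N}$, each column of which is owned by one helper, such that:
\begin{enumerate}[label=(\roman*)]
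\item for $0\leq s\leq k-1$, the columns owned by any $d-s$ helpers have rank $c_s$;
\item if the owner of each column $\mb{m}_j$ chooses an input $\xi_j\in\F_q$, one quantum repair delivers $\sum_j\mb{m}_j\xi_j$ to the newcomer with certainty.
\end{enumerate}
\end{lemma}

\begin{proof}
Take distinct nonzero $t_1,\ldots,t_N\in\F_q$, put $\gamma_j=\prod_{l\neq j}(t_j-t_l)^{-1}$ and $r=\lfloor a/2\rfloor$, and define
\begin{align}
\mb{P}=[\gamma_jt_j^e]_{0\leq e<a-r,\;j\in[N]},\quad
\mb{R}=[t_j^e]_{0\leq e<r,\;j\in[N]}.
\end{align}
Let $\mb{M}$ be block diagonal with blocks $\mb{P}$ and $\mb{R}$. The helper holding qudit $j\in[N]$ owns columns $j$ and $N+j$. Both blocks are Vandermonde matrices up to nonzero column factors. The columns belonging to any $m$ qudits thus have rank $\min\{m,a-r\}+\min\{m,r\}=\min\{2m,a\}$, and $m=(d-s)\bq$ gives (i).

Each entry of $\mb{P}\mb{R}^T$ is $\sum_j\gamma_jt_j^e$ for some $e\leq a-2\leq N-2$. By Lagrange interpolation, this is the coefficient of $T^{N-1}$ in the polynomial $T^e$. Hence, $\mb{P}\mb{R}^T=\mb{0}$.

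For (ii), write the inputs as $[\mb{x};\mb{z}]$ with $\mb{x},\mb{z}\in\F_q^N$, and fix a nontrivial additive character $\chi$ of $\F_q$. The helpers share the state $q^{-r/2}\sum_{\mb{u}\in\F_q^r}\ket{\mb{R}^T\mb{u}}$, and the holder of qudit $j$ applies the unitary $\ket{e}\mapsto\chi(z_je)\ket{e+x_j}$ to it. The newcomer receives
\begin{align}
\ket{\psi_{\mb{x},\mb{z}}}=q^{-r/2}\sum_{\mb{u}\in\F_q^r}\chi(\mb{u}^T\mb{R}\mb{z})\ket{\mb{R}^T\mb{u}+\mb{x}}.
\end{align}
Every basis vector $\ket{\mb{v}}$ in this sum has $\mb{P}\mb{v}=\mb{P}\mb{x}$, so states with different $\mb{P}\mb{x}$ are orthogonal. For each $\mb{u}_0\in\F_q^r$, the state is also an eigenvector of the unitary $\ket{\mb{v}}\mapsto\ket{\mb{v}-\mb{R}^T\mb{u}_0}$, with eigenvalue $\chi(\mb{u}_0^T\mb{R}\mb{z})$. Different values of $\mb{R}\mb{z}$ give different eigenvalues for some $\mb{u}_0$, and so again orthogonal states. A projective measurement therefore reveals $[\mb{P}\mb{x};\mb{R}\mb{z}]=\mb{M}[\mb{x};\mb{z}]$.
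\end{proof}

\subsection{Achievability: Storage and Repair}\label{sec:repair}
Assume $B\leq C$ and $q>\max\{K,n\alpha,N\}$. Node $v$ will store $\mb{G}_v\mb{w}$ for some $\mb{G}_v\in\F_q^{a\times B}$. For $S\subseteq[n]$, let $\mb{G}_S$ be the stack of the matrices $\mb{G}_v$, $v\in S$. Put $b_s\defeq\min\{B,c_0+\cdots+c_{s-1}\}$, with $b_0=0$. We maintain the condition
\begin{align}
\rk\mb{G}_S\geq b_{|S|}\quad\text{whenever }|S|\leq k. \label{eq:inv}
\end{align}
Since $b_k=B$, this implies that any $k$ nodes determine the file.

Initially, we give each node $a$ rows of an $na\times B$ Vandermonde matrix with distinct evaluation points. Any $s$ nodes then have rank $\min\{B,sa\}\geq b_s$, so \eqref{eq:inv} holds.

Now let node $f$ fail, and fix any $d$ helpers. Call $\mb{Y}\in\F_q^{a\times B}$ \emph{deliverable} if $\mb{Y}=\sum_j\mb{m}_j\mb{g}_j$, where each $\mb{g}_j$ lies in the row space of the storage matrix of the owner of $\mb{m}_j$. That owner can compute $\xi_j=\mb{g}_j\mb{w}$, so the newcomer can obtain $\mb{Y}\mb{w}$ by Lemma~\ref{lem:channel}(ii). Let $\mathcal{S}$ be the family of the $K$ subsets of $[n]\setminus\{f\}$ with fewer than $k$ elements.

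\begin{lemma}\label{lem:repair}
Suppose that \eqref{eq:inv} holds, and let $\mb{Y}$ maximize
\begin{align}
\sum_{S\in\mathcal{S}}\rk[\mb{G}_S;\mb{Y}] \label{eq:potential}
\end{align}
among deliverable matrices. Then \eqref{eq:inv} still holds after $\mb{G}_f$ is replaced by $\mb{Y}$.
\end{lemma}

\begin{proof}
Only the sets containing $f$ are affected. Suppose that, for some $S\in\mathcal{S}$ of size $s$, the matrix $\mb{A}=[\mb{G}_S;\mb{Y}]$ has rank less than $b_{s+1}$. We show that \eqref{eq:potential} can be increased.

\emph{A missing column.} The vectors $\mb{m}$ for which $[\mb{0};\mb{m}]$ lies in the column space of $\mb{A}$ form a space of dimension
\begin{align}
\rk\mb{A}-\rk\mb{G}_S<b_{s+1}-b_s\leq c_s.
\end{align}
At least $d-s$ helpers lie outside $S$. By Lemma~\ref{lem:channel}(i), some helper $h\notin S$ therefore owns a column $\mb{m}$ such that $[\mb{0};\mb{m}]$ is not in the column space of $\mb{A}$.

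\emph{A missing row.} By \eqref{eq:inv}, $\rk\mb{G}_{S\cup\{h\}}\geq b_{s+1}>\rk\mb{A}$. Hence, some row $\mb{g}$ of $\mb{G}_h$ is not in the row space of $\mb{A}$.

\emph{The improvement.} For $\lambda\in\F_q$, the matrix $\mb{Y}_\lambda=\mb{Y}+\lambda\mb{m}\mb{g}$ is deliverable, because both $\mb{m}$ and $\mb{g}$ belong to helper $h$. By the choice of $\mb{g}$, there is a vector $\mb{v}$ with $\mb{A}\mb{v}=\mb{0}$ and $\mb{g}\mb{v}=1$, and then $[\mb{G}_S;\mb{Y}_\lambda]\mb{v}=\lambda[\mb{0};\mb{m}]$. For $\lambda\neq0$, the column space of $[\mb{G}_S;\mb{Y}_\lambda]$ thus contains $[\mb{0};\mb{m}]$, and with it every column of $\mb{A}$. The term of $S$ in \eqref{eq:potential} therefore increases.

For each other $S'\in\mathcal{S}$, fix a nonzero minor of $[\mb{G}_{S'};\mb{Y}]$ of largest order (the empty minor is $1$). The perturbation has rank at most one, so this minor becomes a nonzero polynomial of degree at most one in $\lambda$. The term of $S'$ can thus decrease for at most one value of $\lambda$. Together with $\lambda=0$, we have excluded at most $K<q$ values. Any remaining value increases \eqref{eq:potential}, a contradiction.
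\end{proof}

We use Lemma~\ref{lem:repair} at every failure, breaking ties by a fixed rule. The storage matrices then depend only on the list of failed nodes and helper sets, and not on the file. By induction, \eqref{eq:inv} holds after every finite sequence of repairs. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\begin{remark}[\textbf{The classical tradeoff}]
Section~\ref{sec:repair} uses only the two properties in Lemma~\ref{lem:channel}. For classical repair, take $a=\min\{\alpha,d\bc\}$ and let the newcomer apply an $a\times d\bc$ Vandermonde matrix to the received dits. Both properties then hold with $c_s=\min\{(d-s)\bc,\alpha\}$. The same argument thus achieves \eqref{eq:classical} for unlimited repairs over a fixed field, which is the result of \cite{Wu}.
\end{remark}

\section{Illustrative Examples}

\begin{example}($d\geq 2k-2$)
Let $(n,k,d)=(4,2,3)$, $\alpha=3$, $\bq=1$ and $q=13$. Then $B=C=6$ is achievable, while \eqref{eq:classical} with $\bc=1$ allows only $5$. Here $\mb{R}=[1\;1\;1]$, the shared state is $q^{-1/2}\sum_u\ket{u,u,u}$, and up to an invertible linear map the newcomer obtains
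\begin{align}
(x_1-x_3,\;x_2-x_3,\;z_1+z_2+z_3).
\end{align}
Let node $4$ fail. In suitable bases, nodes $1$, $2$ and $3$ store $(w_1,w_2,w_3)$, $(w_4,w_5,w_6)$ and the sum of these two vectors. The inputs $\mb{x}=(w_1,w_5,w_3+w_6)$ and $\mb{z}=(w_2,w_4,0)$ would deliver
\begin{align}
(w_1-w_3-w_6,\;w_5-w_3-w_6,\;w_2+w_4). \label{eq:attempt}
\end{align}
This determines the file together with node $1$ or node $2$, but has only rank $5$ together with node $3$.

We follow the proof of Lemma~\ref{lem:repair} with $S=\{3\}$. When node $3$ stores zero, the entries of \eqref{eq:attempt} sum to zero. Hence, the column $(0,0,1)^T$ of the input $z_1$ is a missing column. Its owner, node $1$, holds the missing row $w_3$. Replacing $z_1=w_2$ by $z_1=w_2+w_3$ changes the last entry of \eqref{eq:attempt} to $w_2+w_3+w_4$, after which any two nodes determine the file.
\end{example}

\begin{example}($d<2k-2$)
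Let $(n,k,d)=(15,10,14)$ and $\bq=1$, as in \cite[Example~2]{Hu}. For $\alpha=14$, we have $c_0=\cdots=c_7=14$, $c_8=12$ and $c_9=10$, so $C=134$. With $B=134$, condition \eqref{eq:inv} asks for rank $14s$ from any $s\leq8$ nodes, rank at least $124$ from any nine, and rank $134$ from any ten. For $\alpha=10$, every $c_i$ equals $10$, and we can take $B=100$. These two codes attain
\begin{align}
\left(\frac{\alpha}{B},\frac{d\bq}{B}\right)=\left(\frac{7}{67},\frac{7}{67}\right)
\quad\text{and}\quad\left(\frac{1}{10},\frac{7}{50}\right),
\end{align}
the minimum-bandwidth and minimum-storage points. Since $K=14913$, the field with $2^{14}$ elements supports both for any number of repairs.
\end{example}

\end{document}
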